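\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Exact Scale Evolution in Off-shell Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-similar model of off-shell fragmentation in the six-dimensional $\phi^3$ theory is treated with every parton virtual and with no collinear approximation. It reduces exactly to a first-order evolution equation in the jet mass, which contains the $\delta(1-z)$ term and conserves momentum. The anomalous dimension is found to all orders in the slope of the jet mass spectrum, with a proven error bound for running coupling. With bare propagators, the model is shown to have no normalisable mass distribution: the spectrum grows exponentially and the multiplicity is linear in the jet mass.
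\end{abstract}

\section{Introduction}

Collinear factorisation describes hadron spectra through fragmentation functions (FFs) of partons that leave the hard process on-shell. In a two-jet event of $e^+e^-$ annihilation, however, each leading parton carries the invariant mass $M$ of its jet. Urmossy \cite{U} proposed to keep this virtuality and to use it as the fragmentation scale. In the $\phi^3$ theory in six dimensions, he wrote nonlinear equations in which a virtual parton splits into two virtual partons that fragment like their parent. These equations were left unsolved. A second-order evolution equation was obtained by putting the radiated partons on-shell and approximating the argument of the FF collinearly. The later treatment by Urmossy and Jakov\'ac \cite{UJ} adds vertex and interference graphs, but also uses on-shell daughters and stops at leading logarithms.

Several related results are known. Nonlinear unitarity equations for a cascade of virtual particles, and power-law moments in the scale-invariant case, go back to Polyakov \cite{Pol}. The leading-logarithmic (DGLAP) evolution of $\phi^3$ jets is given in \cite{LL}. The space-like ladder with massless rungs was solved by Lovelace \cite{Lov}, and ladders with pure power-law propagators are diagonalised by ratios of Gamma functions in melonic conformal theories \cite{AR}. In QCD, nonlinear jet mass equations appear in \cite{CTTW}, and FFs at measured jet mass in \cite{PS}.

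In this paper, we remove both approximations of \cite{U} and obtain three results.
\begin{enumerate}
\item The fully off-shell model obeys the exact evolution equation (\ref{evol}), for any running coupling and any hadron mass.
\item Its anomalous dimension is the root of Eq.~(\ref{gam}), with the error bound (\ref{main}). No exact scale invariance is assumed. For an asymptotically free coupling, this gives the evolution through next-to-leading order, Eq.~(\ref{nlo}).
\item The normalised mass distribution postulated in \cite{U} does not exist. The true behaviour with bare propagators is Eq.~(\ref{fire}).
\end{enumerate}
These are statements about the branching model. Its relation to the full field theory is discussed in Sec.~\ref{rem}.

\section{Off-shell scale evolution}

Let $\rho(P^2)\ge0$ be the mass spectrum of a parton of momentum $P$. Let $d(p,P)$ be the number density of hadrons in its jet with respect to $d^5\mathbf p/p^0$. The model is
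\begin{align}
\rho(P^2)&=\sigma(P^2)+w(P^2)\int d^6k\,\rho(k^2)\,\rho[(P-k)^2]\,,\label{m1}\\
\rho(P^2)\,d(p,P)&=\sigma(P^2)\,d_0(p,P)+2w(P^2)\int d^6k\,\rho(k^2)\,d(p,k)\,\rho[(P-k)^2]\,,\label{m2}
\end{align}
with $k$ and $P-k$ in the forward cone. We write
\begin{equation}
w(s)=\frac{12\lambda}{\pi^2s^2}\,,\qquad s=M^2,\qquad Y=\ln\frac{M^2}{\Lambda^2}\,.
\end{equation}
The branching strength $\lambda(Y)$ is positive, bounded and piecewise continuous. For bare propagators, $\lambda=g^2/[12(4\pi)^3]$.

The terms with $\sigma$ describe partons that hadronise without branching, which we call clusters. Here $\sigma$ is a finite positive measure on $[m^2,M_0^2]$, whose support starts at $m^2$, with $m>\Lambda$ and $M_0>2m$. The input $d_0$ is Lorentz invariant and conserves momentum, and its mean multiplicity lies between $1$ and some $n_{\max}$. It is otherwise arbitrary. We take $\lambda$ to be continuous for $M>M_0$.

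A daughter has mass at most $M-m$. Hence Eqs.~(\ref{m1}) and (\ref{m2}) have a unique solution with masses $\ge m$, constructed in steps of $m$. It is a sum over binary trees with clusters as leaves.

Reference \cite{U} has $\sigma=0$, which leaves only $\rho=0$ if there is a mass gap. It also normalises $d$ to one and omits the factor $2$. We count hadrons from both daughters, so that $d$ is the inclusive spectrum.

We use light-cone components $k_\pm=(k_0\pm k_z)/\sqrt2$, and let $f(x,s)$ be the number density of hadrons in $x=p_+/P_+$. By Lorentz invariance, $f$ depends on $P$ only through $s$. No information is lost in this projection. If $E$ is the rest-frame energy of a hadron of mass $m_h$, integration over $\mathbf p_T$ gives
\begin{equation}
f(x,s)=4\pi^2s\,x\int_{E_x}^\infty dE\,(E-E_x)\,d(E)\,,\qquad E_x=\frac12\Big(xM+\frac{m_h^2}{xM}\Big),
\end{equation}
so two derivatives recover $d$.

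Take $\mathbf P_T=0$ and set $z=k_+/P_+$, $s_1=k^2$ and $s_2=(P-k)^2$. Then
\begin{equation}
\mathbf k_T^2=z(1-z)s-(1-z)s_1-zs_2\,.
\end{equation}
We have $dk_+dk_-=dz\,ds_1/2z$ and $d^4\mathbf k_T\to\pi^2\mathbf k_T^2\,d\mathbf k_T^2$, while $|d\mathbf k_T^2|=z\,ds_2$. Therefore
\begin{equation}
d^6k\;\to\;\frac{\pi^2s}{2}\,z(1-z)\Big[1-\frac{s_1}{zs}-\frac{s_2}{(1-z)s}\Big]_+dz\,ds_1\,ds_2\,,
\end{equation}
where $[y]_+=\max(y,0)$. The two daughter masses are disentangled by the identity
\begin{equation}
[1-\alpha-\beta]_+=\int_0^1du\;\theta(u-\alpha)\,\theta(1-u-\beta)\,,\qquad \alpha,\beta\ge0\,.\label{id}
\end{equation}
At fixed $z$ and $u$, the mass integrals now run independently over $s_1<zus$ and $s_2<(1-z)(1-u)s$. They produce the cumulative functions
\begin{equation}
J(Y)=\int_0^{M^2}ds\,\rho(s)\,,\qquad A(x,Y)=\int_0^{M^2}ds\,\rho(s)f(x,s)\,.
\end{equation}
We abbreviate
\begin{equation}
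\av{\cdots}=6\int_0^1dz\,z(1-z)\int_0^1du\,\cdots\,,\qquad t=-\ln zu\,,\qquad \bar t=-\ln(1-z)(1-u)\,.
\end{equation}
This is a probability average, under which $t$ and $\bar t$ each have density $3e^{-t}(1-e^{-t})^2\le3e^{-t}$.

The distribution of $p_+/k_+$ in a daughter jet is $f(\cdot\,,s_1)$, whatever the value of $\mathbf k_T$. For $M>M_0$, Eqs.~(\ref{m1}) and (\ref{m2}) thus become
\begin{align}
J'(Y)&=\lambda\av{J(Y-t)\,J(Y-\bar t)},\label{J}\\
\partial_YA(x,Y)&=2\lambda\av{z^{-1}A(x/z,Y-t)\,J(Y-\bar t)},\label{A}
\end{align}
with $A=0$ for $x>1$. Define
\begin{equation}
F(x,Y)=\frac{A(x,Y)}{J(Y)}\,,\qquad \nu(Y)=\frac{J'(Y)}{J(Y)}>0\,.
\end{equation}
Thus $F$ is the FF of jets with mass below $M$, and $\nu$ is the slope of the mass spectrum. Eliminating $\lambda$ with Eq.~(\ref{J}), we reach
\begin{equation}
\boxed{\;\partial_YF(x,Y)=\nu(Y)\left[2\int_x^1\frac{dz}{z}\int_0^1du\;W_Y(z,u)\,F\Big(\frac xz,\,Y+\ln zu\Big)-F(x,Y)\right]\;}\label{evol}
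\end{equation}
where
\begin{equation}
W_Y(z,u)=\frac{6z(1-z)\,J(Y-t)\,J(Y-\bar t)}{\av{J(Y-t)\,J(Y-\bar t)}}
\end{equation}
is a probability density on the unit square. The FF at fixed mass is $f=\partial_YA/J'=F+\partial_YF/\nu$.

No approximation has been made. The last term of Eq.~(\ref{evol}) is the $\delta(1-z)$ term that was absent in \cite{U}. The density $W_Y$ is symmetric under $(z,u)\to(1-z,1-u)$, so the mean of $z$ is $1/2$. The sum rule $\int dx\,xF=1$ is therefore preserved exactly. The coupling has dropped out, and the mass spectrum alone fixes the evolution.

\subsection{Off-shell daughter partons: the anomalous dimension}\label{anom}

We use the moments $\tilde F(N,Y)=\int_0^1dx\,x^{N-1}F(x,Y)$ with real $N\ge1$. Constants $c,C>0$ may depend on $N$ and change from line to line. For $b,\nu\ge0$, let
\begin{equation}
R(b,\nu)=\frac{2\av{z^{N-1}e^{-bt-\nu\bar t}}}{\av{e^{-\nu(t+\bar t)}}}
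=\frac{2\,\mathrm B(N+b+1,\nu+2)\,\mathrm B(b+1,\nu+1)}{\mathrm B(\nu+2,\nu+2)\,\mathrm B(\nu+1,\nu+1)}\,,\label{R}
\end{equation}
where $\mathrm B$ is Euler's Beta function. As $R$ decreases with $b$, the equation $b=\nu R(b,\nu)$ has a unique root $b(\nu)\ge0$. The root is smooth on $\nu\ge0$, since $1-\nu\,\partial_bR\ge1$. We put $\gamma_N(\nu)=b(\nu)-\nu$. For $\nu>0$, this is the unique solution $\gamma>-\nu$ of
\begin{equation}
\boxed{\;\frac{2\,\Gamma(\nu+\gamma)\,\Gamma(N+\nu+\gamma+1)}{\Gamma(2\nu+\gamma+2)\,\Gamma(N+2\nu+\gamma+3)}=\frac{\Gamma(\nu)\,\Gamma(\nu+2)}{\Gamma(2\nu+2)\,\Gamma(2\nu+4)}\;}\label{gam}
\end{equation}

\emph{Suppose that, for large $Y$, the slope $\nu$ is Lipschitz with $|\nu'|\le CY^{-p}$ for some $p>1$. Then, for every hadronic input,}
\begin{equation}
\partial_Y\ln\tilde F=\gamma_N\big(\nu(Y)\big)+O\big(\nu Y^{-p}\big)\,,\qquad
\frac{\tilde f}{\tilde F}=1+\frac{\gamma_N(\nu)}{\nu}+O\big(Y^{-p}\big)\,.\label{main}
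\end{equation}
The hypothesis implies that $\nu$ tends to a finite limit $\nu_\infty\ge0$, which need not be small. Every positive slope function of this kind occurs for some $\lambda$, as Eq.~(\ref{J}) can be solved for $\lambda$. The proof has three steps.

\paragraph{Removing the expected growth.}
Let $j_Y(t)=J(Y-t)/J(Y)$, which lies in $[0,1]$. Equations (\ref{J}) and (\ref{A}) give
\begin{equation}
\tilde A'(Y)=2\nu\,\frac{\av{z^{N-1}j_Y(\bar t)\,\tilde A(Y-t)}}{\av{j_Y(t)\,j_Y(\bar t)}}\,.\label{Am}
\end{equation}
Choose $Y_1>0$ large, so that the hypothesis holds for $Y\ge Y_1$. Write $b=b(\nu(Y))$, and set
\[
U(Y)=\exp\int_{Y_1}^Yb\,,\qquad H=\tilde A/U\,.
\]
Both $\nu'$ and $b'$ are $O(Y^{-p})$, and $|e^{-y}-e^{-y'}|\le|y-y'|$ for $y,y'\ge0$. So for $Y\ge2Y_1$ and $t\le Y/2$,
\begin{equation}
j_Y(t)=e^{-\nu t}+O(t^2Y^{-p})\,,\qquad \frac{U(Y-t)}{U(Y)}=e^{-bt}+O(t^2Y^{-p})\,.\label{loc}
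\end{equation}
The region where $t$ or $\bar t$ exceeds $Y/2$ has probability $O(e^{-Y/2})$. In particular, the denominator in Eq.~(\ref{Am}) stays away from zero. Define a positive measure $\mu_Y$ on $0\le t\le Y/2$ by
\begin{equation}
\int\mu_Y(dt)\,\psi(t)=\frac{2\nu}{\av{j_Y(t)j_Y(\bar t)}}\av{z^{N-1}j_Y(\bar t)\,\frac{U(Y-t)}{U(Y)}\,\theta(Y/2-t)\,\psi(t)}.
\end{equation}
It obeys $\mu_Y(dt)\le C\nu e^{-t}dt$. By Eq.~(\ref{loc}), its total mass is
\[
\nu R(b,\nu)+O(\nu Y^{-p})=b+O(\nu Y^{-p})\,.
\]
As $\tilde A$ is nondecreasing, the region $t>Y/2$ contributes at most $C\nu e^{-Y/2}\tilde A(Y)$ to Eq.~(\ref{Am}). Consequently, for $Y\ge2Y_1$,
\begin{equation}
H'(Y)=\int\mu_Y(dt)\,[H(Y-t)-H(Y)]+\epsilon(Y)H(Y)\,,\qquad \epsilon=O(\nu Y^{-p})\,.\label{H}
\end{equation}

\paragraph{Bounds on $H$.}
Wherever $H(Y)$ equals its maximum over $[Y_1,Y]$, Eq.~(\ref{H}) gives $H'\le|\epsilon|H$. Wherever it equals its minimum, $H'\ge-|\epsilon|H$. The running extrema therefore change by at most a factor $\exp\int|\epsilon|$, which is finite because $p>1$. Thus $c\le H\le C$, and $H'$ is bounded.

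\paragraph{Decay of $H'$.}
Let $\varphi=H'$ for $Y\ge Y_1$ and $\varphi=0$ below. Writing $H(Y)-H(Y-t)$ as an integral of $\varphi$ turns Eq.~(\ref{H}) into
\begin{equation}
\varphi(Y)+\int_0^\infty dv\,k_Y(v)\,\varphi(Y-v)=\epsilon H\,,\qquad k_Y(v)=\mu_Y\big((v,\infty)\big)\le C\nu e^{-v}.\label{V}
\end{equation}
By dominated convergence, $k_Y(v)\to k(v)=\mu_\infty((v,\infty))$, where $\mu_\infty$ is a positive measure of mass $b_\infty=b(\nu_\infty)$. Denoting Laplace transforms by hats, we have
\begin{equation}
1+\hat k(\zeta)=\frac{\zeta+b_\infty-\hat\mu_\infty(\zeta)}{\zeta}\,.
\end{equation}
For $\mathrm{Re}\,\zeta\ge0$ and $\zeta\ne0$, this does not vanish, since $|\zeta+b_\infty|>b_\infty\ge|\hat\mu_\infty(\zeta)|$. At $\zeta=0$ it is at least $1$. Moreover, $\hat k$ is analytic for $\mathrm{Re}\,\zeta>-1$ and tends to zero at infinity in $\mathrm{Re}\,\zeta\ge-1/2$. So $1+\hat k$ has no zeros in some half-plane $\mathrm{Re}\,\zeta\ge-c$, with $c<1/2$.

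We use the Paley--Wiener theorem \cite{GLS}: if $k\in L^1(0,\infty)$ and $1+\hat k\neq0$ for $\mathrm{Re}\,\zeta\ge0$, then the resolvent $r$, defined by $r+k*r=k$, is in $L^1$. Applied to $e^{cv}k(v)$, it shows that
\[
L=1+\int_0^\infty dv\,(1+v)^p\,|r(v)|<\infty\,.
\]
Put $h=\varphi+k*\varphi$, so that $\varphi=h-r*h$. The function $h$ is bounded, and by Eq.~(\ref{V}) it equals $\epsilon H+\int dv\,(k-k_Y)(v)\,\varphi(Y-v)$ for $Y\ge2Y_1$. Let
\[
S(Y)=\sup_{Y_1\le y\le Y}(1+y)^p|\varphi(y)|\,.
\]
We have $1+y\le(1+y-v)(1+v)$ for $0\le v\le y$, and $\int dv\,(1+v)^p|k-k_Y|\to0$. Hence, for any $\eta>0$, there is a $C_\eta$ independent of $Y$ such that
\[
(1+y)^p|h(y)|\le C_\eta+\eta S(Y)\qquad\text{for } Y_1\le y\le Y\,.
\]
It follows that $S\le L(C_\eta+\eta S)$. Choosing $\eta=1/(2L)$ shows that $S$ is bounded, that is, $\varphi=O(Y^{-p})$.

Inserting this into Eq.~(\ref{V}) improves it to $\varphi=O(\nu Y^{-p})$. So $\tilde A'/\tilde A=b+O(\nu Y^{-p})$. Since $\tilde F=\tilde A/J$ and $\tilde f/\tilde F=\tilde A'/(\nu\tilde A)$, Eq.~(\ref{main}) is proved.

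\medskip
The error in $\partial_Y\ln\tilde F$ is integrable. Hadronisation therefore enters $\tilde F$ asymptotically only through one constant for each $N$. Equation (\ref{gam}) gives $\gamma_2=0$ for all $\nu$, as the sum rule demands. For $\nu\to\infty$, the ratio of its two sides tends to $2^{2-N-2\gamma}$, so $\gamma_N\to(2-N)/2$.

For small $\nu$, we expand the first form of Eq.~(\ref{R}). Introduce
\begin{equation}
\kappa=\frac{12}{(N+1)(N+2)}\,,\qquad \chi=1+\frac1{N+1}+\frac1{N+2}\,,
\end{equation}
and let $S_1$ be the harmonic sum. The required averages are
\[
2\av{z^{N-1}}=\kappa\,,\quad 2\av{z^{N-1}t}=\kappa\chi\,,\quad 2\av{z^{N-1}\bar t}=\kappa S_1(N+2)\,,\quad \av{t+\bar t}=\tfrac{11}{3}\,.
\]
They give
\begin{equation}
\gamma_N=(\kappa-1)\,\nu+\kappa\Big[\frac{11}{3}-S_1(N+2)-\kappa\chi\Big]\nu^2+O(\nu^3)\,.\label{exp}
\end{equation}

\subsection{Dressed propagators and running coupling}

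For a slowly varying spectrum, the dressed propagator behaves as $J/s$. The branching strength contains its square, and so a factor $J^2$. The invariant charge contains one factor of $J$ for each of the three legs. This motivates defining the dressed model, for $M>M_0$, by
\begin{equation}
\lambda=\frac{a(Y)}{J(Y)}\,,\qquad a=\frac{g^2(Y)}{12(4\pi)^3}\,,
\end{equation}
where $g$ is the running coupling. We assume only that $a$ is positive and $C^1$, with $a=O(1/Y)$ and $a'=O(1/Y^2)$. At one loop, $a=1/(9Y)$.

Write $T=\av{J(Y-t)J(Y-\bar t)}\le J^2$. Equation (\ref{J}) reads $(J^2)'=2aT$, and is again solved in steps. It gives $\nu=aT/J^2\le a$. By the symmetry $t\leftrightarrow\bar t$, the monotonicity of $J$ and the bound on the density of $t$, the function $T$ is locally Lipschitz with
\begin{equation}
0\le T'\le6J(Y)\int_{y\le Y}e^{y-Y}dJ(y)\le6J^2\Big(e^{-Y/2}+\sup_{y\ge Y/2}\nu(y)\Big)=O\Big(\frac{J^2}{Y}\Big).
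\end{equation}
Therefore
\[
\nu'=\frac{a'T+aT'}{J^2}-2\nu^2=O(Y^{-2})\,,
\]
and the hypothesis of Sec.~\ref{anom} holds with $p=2$. Equation (\ref{loc}) then yields
\[
\nu=a\av{j_Y(t)j_Y(\bar t)}=a-\tfrac{11}3a^2+O(Y^{-3})\,.
\]
Combining this with Eqs.~(\ref{main}) and (\ref{exp}), we find
\begin{equation}
\partial_Y\ln\tilde F=(\kappa-1)\,a+c_N\,a^2+O(Y^{-3})\,,\qquad c_N=\frac{11}{3}-\kappa S_1(N+2)-\kappa^2\chi\,.\label{nlo}
\end{equation}
The first term is $g^2/(4\pi)^3$ times the moment of $z(1-z)-\frac1{12}\delta(1-z)$, the known DGLAP kernel \cite{LL}. The second term contains the effect of the masses of both daughters, and $c_2=0$. With the one-loop coupling,
\begin{equation}
\tilde F(N,Y)=C_N\,Y^{(\kappa-1)/9}\Big[1-\frac{c_N}{81\,Y}+O(Y^{-2})\Big],\qquad C_N>0\,.
\end{equation}
In particular, the multiplicity $\tilde F(1,Y)$ grows as $Y^{1/9}$.

\subsection{Bare propagators}

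In \cite{U}, the strength $\lambda$ is a constant or the running coupling itself. Both cases satisfy $\lambda\ge c/Y$ at large $Y$. \emph{Under this condition, there are positive constants $c_1,\dots,c_4$ such that, for large $M$,}
\begin{equation}
e^{c_1M}\le J\le e^{c_2M}\,,\qquad c_3M\le\tilde F(1,Y)\le c_4M\,.\label{fire}
\end{equation}

\paragraph{No normalisable solution.}
If $J$ had a finite nonzero limit $J_\infty$, Eq.~(\ref{J}) would give $J'\ge\lambda J_\infty^2/2$ at large $Y$. This is impossible, since $\int\lambda\,dY=\infty$. The argument also covers $\sigma=0$ with no mass gap, so it excludes the condition $\int dM^2\rho=1$ of \cite{U}.

\paragraph{Lower bound on $J$.}
Fix $t_0>\ln4$, so that the region $t,\bar t\le t_0$ has positive probability. Integrating Eq.~(\ref{J}) over $[2Y,4Y]$ gives $J(4Y)\ge cJ(Y)^2$ for large $Y$. As $J\to\infty$, iteration yields $\ln J\ge c\sqrt Y$. In particular, $\ln J-\ln Y\to\infty$.

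Next, take a large mass $M_*$ and define
\[
M_{(1)}=M_*\,,\qquad M_{(n+1)}=2(1+\varepsilon_n)M_{(n)}\,,\qquad \varepsilon_n=2^{-n}.
\]
Let $2(1+\varepsilon_n/2)M_{(n)}\le M\le M_{(n+1)}$, and let $z$ and $u$ be within $\varepsilon_n/6$ of $1/2$. Then both $zuM^2$ and $(1-z)(1-u)M^2$ are at least $M_{(n)}^2$. This region has probability $\ge c\varepsilon_n^2$, and the interval in $Y$ has length $\ge c\varepsilon_n$. With $\ell_n=\ln J$ at $M_{(n)}$, Eq.~(\ref{J}) therefore implies
\begin{equation}
\ell_{n+1}\ge2\ell_n-Cn-\ln Y_*\,,\qquad\text{so}\qquad 2^{1-n}\ell_n\ge \ell_1-2C-\ln Y_*\,.
\end{equation}
Here $Y_*=\ln(M_*^2/\Lambda^2)$, and $C$ does not depend on $M_*$. The last bound is positive for large $M_*$. Since $M_{(n)}\le e\,2^{n-1}M_*$ and $J$ is monotone, $\ln J\ge c_1M$.

\paragraph{Upper bound on $J$.}
We use the generating-function method of the statistical bootstrap \cite{SBM}. Replace $\sigma$ by $\xi\sigma$, with $0<\xi\le1$, so that a tree with $n$ clusters acquires a factor $\xi^n$. Let
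\[
G(\beta)=\int d^6P\,e^{-\beta P^0}\rho_\xi(P^2)\,,
\]
and let $G_\sigma$ be the same transform of $\sigma$. On $s\ge4m^2$, the weight $w$ is bounded by a constant $w_0$. The increasing iterates of Eq.~(\ref{m1}), started from zero, obey
\[
G^{(i+1)}\le\xi G_\sigma+w_0\big[G^{(i)}\big]^2.
\]
Hence $G\le1/(2w_0)$ whenever $4w_0\xi G_\sigma(\beta)\le1$. Restricting the integral for $G$ to $|\mathbf P|\le m$ and $P^2\le M^2$ then gives
\begin{equation}
J_\xi\le CMe^{\beta M}.\label{up}
\end{equation}
As $G_\sigma\to0$ for $\beta\to\infty$, this applies to $\xi=1$ with $\beta$ large, which proves the upper bound.

\paragraph{Multiplicity.}
Equation (\ref{up}) also applies to $\beta=c_1/2$ with $\xi$ small. The trees of mass below $M$ with at most $\eta M$ clusters have total weight at most
\[
\xi^{-\eta M}J_\xi\le CM\exp\big[(\eta\ln(1/\xi)+c_1/2)M\big]\,.
\]
For small $\eta$ this is $o(J)$, so $\tilde F(1,Y)\ge c_3M$. Finally, a tree has at most $M/m$ clusters, so $\tilde F(1,Y)\le n_{\max}M/m$. This completes the proof of Eq.~(\ref{fire}).

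With bare propagators, heavy jets are thus Hagedorn-type fireballs, even for an asymptotically free coupling. They do not follow DGLAP evolution.

\subsection{On-shell daughter partons}

The ladder of \cite{U} results from setting $J(Y-\bar t)=1$ in Eq.~(\ref{A}). In moment space, the $u$ integral is then inverted by $\partial_Y+1$, and the $z$ integral by $(\partial_Y+N+1)(\partial_Y+N+2)$. For smooth $\lambda$, this gives
\begin{equation}
(\partial_Y+1)(\partial_Y+N+1)(\partial_Y+N+2)\,\frac{\tilde A'}{\lambda}=12\,\tilde A\,.\label{lad}
\end{equation}
At fixed coupling, the exponents satisfy $\gamma(\gamma+1)(N+\gamma+1)(N+\gamma+2)=g^2/(4\pi)^3$. This is Lovelace's space-like equation \cite{Lov} with $N\to N+2\gamma$, as reciprocity \cite{rec} predicts.

The function $D$ in the ladder of \cite{U} is proportional to $s^2\rho\,d/\lambda$, and its variable is $x_E=2pP/P^2$. For massless hadrons, $x/x_E$ has density $6y(1-y)$, so the moments in $x$ and $x_E$ are proportional. Also $d^5\mathbf p/p^0\propto s^2x_E^3\,dx_E$. Hence $\tilde D(\omega)\propto e^{-Y}\tilde A'/\lambda$ with $\omega=N+3$. Differentiating Eq.~(\ref{lad}) once more, we obtain
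\begin{equation}
(\partial_Y+1)(\partial_Y+2)(\partial_Y+\omega-1)(\partial_Y+\omega)\,\tilde D=\frac{g^2}{(4\pi)^3}\,\tilde D\,.
\end{equation}
The approximate equation of \cite{U} has the operator $\partial_Y(\partial_Y-1)(\partial_Y+\omega+1)(\partial_Y+\omega+2)$ instead. As $g\to0$, its leading solution is $M^2$, whereas the exact one is $M^{-2}$. The collinear approximation made there thus changes even the power of $M$. The power $M^{-2}$ agrees with \cite{UJ}.

\section{Remarks}\label{rem}

Normalisability of $\rho$ is not needed to define the FF, because $F$ and $f$ are ratios. In the dressed model with one-loop coupling, $J$ grows as $Y^{1/9}$. It is this growth that supplies the $\delta(1-z)$ term.

If $d$ is normalised to one, as in \cite{U}, the factor $2$ is dropped from Eqs.~(\ref{m2}), (\ref{evol}), (\ref{R}) and (\ref{gam}). The proof of Eq.~(\ref{main}) is unchanged, but the momentum sum rule is lost.

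Like that of \cite{U}, the model has a vertex that depends only on the parent's virtuality, and no interference between branches. So $c_N$ in Eq.~(\ref{nlo}) is the exact second-order coefficient of this model. It is not the complete two-loop kernel of the $\phi^3$ theory \cite{Kub}, which also involves crossed graphs and the full vertex correction.

The identity (\ref{id}) applies to any branching weight that is linear in $\mathbf k_T^2$, with $z(1-z)$ replaced by another splitting function. Our error estimate, however, relies on the exponential tails of $t$ and $\bar t$, which the soft singularities of QCD remove. A QCD version would also have to include colour coherence, and we make no claim about it.

\end{document}
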